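\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{propIntr}[thmIntr]{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{setup}[lem]{Set-up}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\covgen}{\operatorname{cov.gen}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\HH}{\mathfrak H}

\title{Two-forms and curves on a product of abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Moretti and Passeri: the least genus
of a curve with non-constant maps to both members of a very general pair of
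abelian surfaces is $6$. The proof rests on the closedness of the
holomorphic $2$-form of an abelian surface and on the Hurwitz formula.
\end{abstract}

\maketitle

\section{Introduction}

Curves of small genus on a very general abelian variety are rare. In
dimension $a>3$, Pirola \cite{Pi} proved that their geometric genus exceeds
$a(a-1)/2$. This note concerns the corresponding problem for a product of
two abelian surfaces, where one asks that the curve be contracted by neither
projection.

The problem arises from the measures of association of Lazarsfeld and Martin
\cite{LM}. The covering genus $\covgen(Z)$ of a projective variety $Z$ is the
least geometric genus of an irreducible curve through a general point of $Z$.
For varieties $X,Y$ of the same dimension $n$, one sets
\[
\covgen(X,Y)=\min_Z\ \covgen(Z),
\]
where $Z\subset X\times Y$ runs over the irreducible $n$-dimensional
subvarieties dominating both factors. We give a new proof of the main theorem
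of \cite{MP}.

\begin{thmIntr}[Moretti--Passeri]\label{main}
For a very general pair $(A_1,A_2)$ of complex abelian surfaces,
\[
\covgen(A_1,A_2)=6.
\]
Equivalently, $6$ is the least genus of a curve with non-constant maps to
both $A_1$ and $A_2$.
\end{thmIntr}

The upper bound comes from a fiber product of two genus $2$ curves. For the
lower bound, Moretti and Passeri first exclude genus at most $4$. In genus $5$
they bound the rank of the codifferential of the Torelli map by a case
analysis, which involves the geometry of a curve on a quadric surface,
Clifford's theorem, the rigidity of hyperelliptic curves in abelian varieties,
and the codifferential of a ramified Prym map.

Our argument uses none of these tools and treats all genera up to $5$ at once.
We fix one surface and let the other vary. Write $\HH$ for the Siegel upper
half-space of degree $2$, and put
$A_\tau=\mathbb C^2/(\mathbb Z^2+\tau\mathbb Z^2)$ for $\tau\in\HH$.

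\begin{propIntr}\label{double}
Let $S$ be a simple abelian surface and $U\subset\HH$ an open ball. Let
$(C_\tau)_{\tau\in U}$ be a holomorphic family of curves of genus $g\le5$,
with non-constant maps $C_\tau\to A_\tau$ and $C_\tau\to S$ depending
holomorphically on $\tau$. Assume that the degree $d$ of $C_\tau\to S$ onto
its image, and the geometric genus $h$ of that image, are independent of
$\tau$. Then $g=5$ and $d=h=2$.
\end{propIntr}

The idea is as follows. Contraction with the $2$-form of $S$ turns a
deformation of a curve in $S$ into a holomorphic $1$-form on the curve.
Because the $2$-form is closed, this $1$-form has no component along the
varying factor $A_\tau$ of the Jacobian (Lemma~\ref{key}). The image curves
therefore move in too small a family, and the moduli of $A_\tau$ have to come
from branch points. To deduce Theorem~\ref{main}, we apply
Proposition~\ref{double} to each factor. This gives two involutions, which
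exhibit the curve as a $(\mathbb Z/2)^2$-cover of $\mathbb P^1$ with $8$
branch points. Such covers have $5$ moduli, whereas pairs of abelian surfaces
have $6$.

Several ingredients are borrowed. From \cite{MP} we take the reformulation in
terms of curves, the genus $6$ example, the device of adding translations,
and the count of branch points; we reprove what we use. The contraction map
is classical, see \cite[Chapter~3, Section~B]{HM}, and it is used to bound
families of curves in \cite{LMP,MP}. The identity obtained by differentiating
its periods is a form of the cubic condition of Donagi and Markman
\cite[\S1]{DM}. What we add is the application of this identity to an isogeny
factor with maximal moduli, which makes the study of the Torelli map
unnecessary. We do not discuss the other statements of \cite{MP}, on $K3$
surfaces and on intersections with the Torelli locus.

\smallskip
\textbf{Conventions.} We work over $\mathbb C$. Curves are smooth, projective
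and connected, except when they are given as subvarieties. We use freely that
a very general abelian surface is simple, that an irreducible curve on a simple
abelian surface has geometric genus at least $2$, and that such a curve is
preserved by only finitely many translations.

\section{Curves on a fixed abelian surface}

In this section we prove Proposition~\ref{double}. We start with an elementary
observation on numbers of moduli. Call a map $f:C\to A$ from a curve to an
abelian surface \emph{generating} if $\Jac(C)\to A$ is surjective, that is, if
$f_*$ is surjective on rational first homology. A non-constant map to a simple
surface is generating, and the property is constant in connected families.

\begin{lem}\label{count}
Let $U\subset\HH^m$ be a non-empty connected open set. Let $(C_\tau)_{\tau\in U}$
be a holomorphic family of curves of genus $g\geq2$ such that $C_\tau$ has
generating maps to $A_{\tau_1},\dots,A_{\tau_m}$. Then:
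\begin{enumerate}
\item the moduli map $\mu:U\to\mathcal M_g$ has countable fibers;
\item if, for very general $\tau$, the point $\mu(\tau)$ lies in a fixed
countable union of subvarieties of dimension at most $k$, then $k\ge3m$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a curve $C$. A generating map $C\to A_{\tau_i}$ presents the Hodge
structure $H_1(A_{\tau_i},\mathbb Q)$ as a quotient of $H_1(C,\mathbb Q)$.
Hence $\tau_i$ is determined by the homomorphism
$H_1(C,\mathbb Z)\to H_1(A_{\tau_i},\mathbb Z)=\mathbb Z^4$. There are
countably many such homomorphisms, which proves (1). In (2), Baire's theorem
shows that $\mu$ sends a non-empty open set into one subvariety of dimension at
most $k$. By (1), this forces $k\ge\dim U=3m$.
\end{proof}

\begin{setup}\label{setup}
Let $\mathcal C\to U$ be a family as in Proposition~\ref{double}, with maps
\[
f_\tau:C_\tau\to A_\tau,\qquad \pi_\tau:C_\tau\to S.
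\]
Since $A_\tau$ is simple for some $\tau\in U$, every $f_\tau$ is generating,
so Lemma~\ref{count} applies with $m=1$. We add translations by putting
\[
B=U\times S,\qquad \mathcal X=\mathcal C\times S\longrightarrow B,\qquad
\Pi:\mathcal X\to S,\quad \Pi(p,a)=\pi(p)+a.
\]
Thus $\dim B=5$, and the fiber of $\mathcal X$ over $b=(\tau,a)$ is $C_\tau$.
Let $\sigma$ be the pull-back under $\Pi$ of a non-zero holomorphic $2$-form
on $S$. It is closed, and it restricts to zero on the fibers of
$\mathcal X\to B$. For $v\in T_bB$, contract $\sigma$ with local lifts of $v$
and restrict to the fiber. The result does not depend on the lifts, so it is a
global form $\sigma_v\in H^0(\omega_{C_\tau})$. We obtain linear maps
\[
c_b:T_bB\longrightarrow H^0(\omega_{C_\tau}),\qquad v\longmapsto\sigma_v,
\]
which depend holomorphically on $b$.
\end{setup}

\subsection{The rank of the contraction map}
The following lemma is the main step. Its proof does not use the bound on $g$.

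\begin{lem}\label{key}
For every $b\in B$, the rank of $c_b$ is at most $g-2$.
\end{lem}

\begin{proof}
Choose a $C^\infty$ trivialization of $\mathcal C$ over the ball $U$, and hence
of $\mathcal X$ over $B$. For a $1$-cycle $\gamma$ in the fiber, define a
$1$-form $\theta_\gamma$ on $B$ by
\[
\theta_\gamma(v)=\int_\gamma\sigma_v .
\]
Up to sign, $\theta_\gamma$ is the integral of $\sigma$ along the fibers of
$B\times\gamma\to B$. Since $d\sigma=0$ and $\gamma$ has no boundary,
$\theta_\gamma$ is closed.

Pull-back of line bundles by $f_\tau$ gives a homomorphism
\[
u_\tau:A_\tau\cong\Pic^0(A_\tau)\longrightarrow\Jac(C_\tau).
\]
Its kernel is finite because $f_\tau$ is generating, and its effect on first
homology is independent of $\tau$. Let
$\alpha_1,\alpha_2,\beta_1,\beta_2\in H_1(C_\tau,\mathbb Z)$ be the images of
the lattice basis $e_1,e_2,\tau e_1,\tau e_2$, and write
$\tau=\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$.
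A form $\eta\in H^0(\omega_{C_\tau})=H^0(\Omega^1_{\Jac(C_\tau)})$ pulls back
under $u_\tau$ to a linear form $\ell$ on $\mathbb C^2$, and
\[
\int_{\alpha_i}\eta=\ell(e_i),\qquad \int_{\beta_i}\eta=\ell(\tau e_i).
\]
Apply this to $\eta=\sigma_v$. Writing $\theta_i=\theta_{\alpha_i}$, we get
\[
\theta_{\beta_1}=x\,\theta_1+y\,\theta_2,\qquad
\theta_{\beta_2}=y\,\theta_1+z\,\theta_2 .
\]
All four forms $\theta_1,\theta_2,\theta_{\beta_1},\theta_{\beta_2}$ are
closed, so differentiation gives
\begin{equation}\label{cubic}
dx\wedge\theta_1+dy\wedge\theta_2=0,\qquad
dy\wedge\theta_1+dz\wedge\theta_2=0 .
\end{equation}
The forms $dx,dy,dz$ are linearly independent at every point of $B$. By the
first equation, $\theta_1$ and $\theta_2$ lie in $\langle dx,dy\rangle$, as one
sees by wedging with $dy$ and with $dx$. By the second, they lie in
$\langle dy,dz\rangle$. Hence both are multiples of $dy$. Now \eqref{cubic}
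reads $dx\wedge\theta_1=dz\wedge\theta_2=0$, and therefore
$\theta_1=\theta_2=0$.

This says that $u_\tau^*\sigma_v=0$ for all $v$. As $u_\tau$ has finite kernel,
$u_\tau^*:H^0(\omega_{C_\tau})\to H^0(\Omega^1_{A_\tau})$ is surjective. Its
kernel thus has dimension $g-2$, and it contains the image of $c_b$.
\end{proof}

\subsection{Counting branch points}
Let $D_\tau$ be the normalization of $\pi_\tau(C_\tau)$, a curve of genus
$h\ge2$. The degree $r$ of the ramification divisor of $C_\tau\to D_\tau$ is
given by the Hurwitz formula
\begin{equation}\label{hurwitz}
2g-2=d(2h-2)+r .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{double}]
We first show that $r>0$. By Lemma~\ref{key}, the rank of $c_b$ is less than
$\dim B=5$. Over the open set where this rank is maximal, the kernels form a
non-zero holomorphic subbundle of $TB$. Integrating a local section, we find a
disc $\Delta\subset B$ tangent to this subbundle. Then $\sigma$ vanishes on the
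surface $\mathcal X_\Delta$, so $\Pi|_{\mathcal X_\Delta}$ has rank at most $1$
everywhere. Apply the constant rank theorem at a point where $\Pi$ is immersive
along a fiber. It shows that the images of all nearby fibers contain a common
analytic arc. After shrinking $\Delta$, all fibers over $\Delta$ therefore have
the same image $\Gamma\subset S$.

Suppose that $r=0$. These fibers are then \'etale covers of degree $d$ of the
normalization of $\Gamma$, so they fall into finitely many isomorphism classes.
By Lemma~\ref{count}(1), the coordinate $\tau$ takes countably many values on
$\Delta$, and so it is constant. Hence $\Delta\subset\{\tau\}\times S$, and
$\pi_\tau(C_\tau)+a=\Gamma$ for infinitely many $a\in S$. This is impossible on
a simple abelian surface.

Thus $r>0$, and in particular $d\ge2$. Since $2g-2\le8$, formula
\eqref{hurwitz} gives $h=2$. The map $\Jac(D_\tau)\to S$ is then an isogeny. Up
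to isomorphism there are countably many principally polarized surfaces
isogenous to $S$, so by Torelli's theorem there are countably many
possibilities for $D_\tau$. By the Riemann existence theorem, the degree $d$
covers of a fixed curve with at most $r$ branch points depend on at most $r$
parameters. Lemma~\ref{count}(2) now gives $r\ge3$. Finally,
\[
8\ \ge\ 2g-2\ =\ 2d+r\ \ge\ 2d+3
\]
forces $d=2$ and $g=5$.
\end{proof}

\section{Curves on a very general product}

We now prove Theorem~\ref{main}. We first recall from \cite{MP} why its two
formulations agree.

\begin{lem}\label{equiv}
If $A_1,A_2$ are simple abelian surfaces, then $\covgen(A_1,A_2)$ is the least
genus of a curve with non-constant maps to both.
\end{lem}

\begin{proof}
If a surface $Z\subset A_1\times A_2$ dominates both factors, then both
projections are generically finite, so neither contracts a curve through a
general point of $Z$. Conversely, let $\Gamma\subset A_1\times A_2$ be an
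irreducible curve whose projections $\Gamma_1,\Gamma_2$ are curves. By
simplicity $\Gamma_i+\Gamma_i=A_i$. Hence $Z=\Gamma+\Gamma$ is an irreducible
surface dominating both factors, and it is covered by translates of $\Gamma$.
\end{proof}

This least genus is unchanged by isogenies, so we may assume that $A_1$ and
$A_2$ are principally polarized.

Both bounds use the same formula. Let $C\to\mathbb P^1$ be a Galois cover with
group $(\mathbb Z/2)^2$ and $n$ branch points. Stabilizers are cyclic, so each
branch point has two preimages. The Hurwitz formula gives $2g(C)-2=-8+2n$,
that is,
\begin{equation}\label{klein}
g(C)=n-3 .
\end{equation}

\subsection{The upper bound}

\begin{ex}[\cite{MP}]\label{six}
For a very general pair, $A_i=\Jac(D_i)$ with $D_1,D_2$ non-isomorphic curves of
genus $2$. Choose the hyperelliptic maps $D_i\to\mathbb P^1$ so that both are
branched over $0,1,\infty$. The normalization $C$ of
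$D_1\times_{\mathbb P^1}D_2$ is a connected $(\mathbb Z/2)^2$-cover of
$\mathbb P^1$ with at most $9$ branch points. By \eqref{klein} it has genus at
most $6$, and it maps non-trivially to both $A_i$. Hence
$\covgen(A_1,A_2)\le6$.
\end{ex}

\subsection{The lower bound}

\begin{setup}\label{setup2}
Curves of genus at most $5$ with non-constant maps to two principally polarized
abelian surfaces are parametrized, by means of relative Hilbert schemes, by
countably many irreducible algebraic families. We must show that none of them
dominates the moduli space $\mathcal A_2\times\mathcal A_2$ of pairs. Suppose
that one does, and let $g$ be the genus of its members. On a dense open subset
of its base, the degrees $d_1,d_2$ of the two maps onto their images are
constant, and so are the geometric genera $h_1,h_2$ of the images. By generic
smoothness we can take a local analytic section inside this subset. We obtain
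balls $U_1,U_2\subset\HH$ and a holomorphic family of curves with non-constant
maps
\[
A_{\tau_1}\longleftarrow C_{\tau}\longrightarrow A_{\tau_2},
\qquad \tau=(\tau_1,\tau_2)\in U_1\times U_2,
\]
having constant invariants $g,d_i,h_i$. As before, all these maps are
generating.
\end{setup}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{equiv} and Example~\ref{six}, it remains to derive a contradiction
from Set-up~\ref{setup2}. Choose $\tau_2\in U_2$ with $A_{\tau_2}$ simple, and
apply Proposition~\ref{double} over $U_1\times\{\tau_2\}$. We get $g=5$ and
$d_2=h_2=2$. By symmetry, $d_1=h_1=2$.

Now take $\tau$ very general, so that $A_{\tau_1}$ and $A_{\tau_2}$ are simple
and not isogenous, and put $C=C_\tau$. For $i=1,2$, the curve $C$ is a double
cover of a genus $2$ curve $D_i$ whose Jacobian is isogenous to $A_{\tau_i}$.
Let $\iota_i$ be the covering involution, and let $P_i\subset\Jac(C)$ be the
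pull-back of $\Jac(D_i)$. By Poincar\'e's reducibility theorem, there is an
elliptic curve $E\subset\Jac(C)$ such that
\[
H^0(\omega_C)^*=T_0\Jac(C)=T_0P_1\oplus T_0P_2\oplus T_0E .
\]
The subvarieties $P_1,P_2,E$ are simple and pairwise non-isogenous, so every
automorphism of $C$ preserves each summand. The invariant subspace of $\iota_i$
is exactly $T_0P_i$. Hence the involutions act on the three summands by the
scalars
\[
\iota_1=(1,-1,-1),\qquad \iota_2=(-1,1,-1).
\]
Since $\operatorname{Aut}(C)$ acts faithfully on $H^0(\omega_C)$, they generate
a group $G\cong(\mathbb Z/2)^2$. This group has no non-zero invariant
holomorphic $1$-form, so $C/G\cong\mathbb P^1$. By \eqref{klein}, the cover
$C\to C/G$ has $8$ branch points.

Such covers depend on $8-3=5$ parameters. This contradicts
Lemma~\ref{count}(2), which for $m=2$ requires at least $6$.
\end{proof}

\end{document}
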